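\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\Wf}{\mathfrak{W}}
\newcommand{\Aloc}{\mathfrak{A}_{\mathrm{loc}}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Mb}{{\boldsymbol{M}}}
\newcommand{\Nb}{{\boldsymbol{N}}}
\newcommand{\Ub}{{\boldsymbol{U}}}
\newcommand{\Ib}{{\boldsymbol{I}}}
\newcommand{\Sb}{{\boldsymbol{S}}}
\newcommand{\II}{{\boldsymbol{1}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dvol}{\mathrm{dvol}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\paragraph{\emph{#1}}}

\begin{document}

\title{No state of nature}
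\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A natural state of a locally covariant quantum field theory is a choice of one state in each spacetime that is compatible with all spacetime embeddings. We strengthen the Fewster--Verch no-go theorem for such states, in three or more dimensions. Dynamical locality is not needed: the timeslice property alone forces the translations to act trivially in any natural state of positive energy. With no hypothesis on the state, a natural state of a causal $C^*$-algebraic theory has no entanglement between separated regions. The obstruction is also stable: any choice of states that includes a nontrivial Minkowski vacuum violates naturality by at least $1$ in norm, and this constant is optimal. For the free scalar field we find all natural states. In addition, we show that a quasifree scalar state on any globally hyperbolic spacetime is Hadamard if its Wick squares have finite fluctuations.
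\end{abstract}

\section{Introduction}

The vacuum of Minkowski space looks the same to all inertial observers. The corresponding demand in curved spacetimes is for a \emph{natural state}: one state in every spacetime, chosen so that the statistics of an experiment depend only on the geometry of the region in which it takes place. Arguments against this possibility were sketched for the scalar field in Refs.~\cite{HW,BFV}. The first complete proof, which is also model-independent, is due to Fewster and Verch \cite[Thm~6.13]{FV12} and is the central result of the review \cite{Art}. It states that a \emph{dynamically local} theory with a natural state is trivial if, in some spacetime with noncompact Cauchy surfaces, the GNS representation is faithful, the Reeh--Schlieder property holds, and the theory obeys extended locality. We know of no stronger model-independent result, although natural states have since been excluded for Abelian Chern--Simons theory \cite{DMS}.

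This leaves several questions. Dynamical locality fails for the massless minimally coupled scalar field \cite{FV12b} and for some formulations of electromagnetism \cite{FL}, so one would like to do without it. Natural states lacking the Reeh--Schlieder property do exist, because the tracial state of the Weyl algebra is natural (an observation of Fredenhagen, reported in Ref.~\cite{Art}); what can such states look like? Finally, experiments have finite accuracy, and the theorem is silent about states that are only approximately natural.

These questions are answered in Section~\ref{sec:nogo}. The key observation is that a compactly supported metric perturbation can translate several separated observables \emph{independently} and \emph{exactly}, in any theory with the timeslice property. Correlations in a natural state therefore cannot depend on distance. This gives a no-go theorem without dynamical locality (Theorem~\ref{thm:nogo}), shows that natural states are unentangled (Theorem~\ref{thm:sep}), and yields a sharp lower bound on the failure of naturality (Theorem~\ref{thm:stable}).

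Section~\ref{sec:scalar} concerns the free scalar field. We classify its natural states, with no regularity assumption (Theorem~\ref{thm:class}). We then turn to the usual substitute for a preferred state, the Hadamard class. Fewster and Verch showed that finite fluctuations of Wick squares imply the Hadamard condition, for states obtained by separating variables on spatially compact ultrastatic slabs \cite{FV13}. The extension to general spacetimes and states is posed as an open problem in Ref.~\cite{Art}. Theorem~\ref{thm:had} provides it for all quasifree states. A different converse, based on the existence of operator products, was recently given by March \cite{March}.

\section{Preliminaries on locally covariant theories}\label{sec:prelim}

\subsection{The framework}

Fix a dimension $n=d+1\ge3$. A \emph{spacetime} is a connected, oriented and time-oriented globally hyperbolic manifold of signature $+-\cdots-$. An \emph{embedding} is isometric, preserves both orientations and has causally convex image. It is \emph{Cauchy} if its image contains a Cauchy surface.

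A \emph{theory} \cite{BFV} assigns a unital $*$-algebra $\Af(\Mb)$ to each spacetime and an injective unital $*$-homomorphism $\Af(\psi)$ to each embedding, respecting identities and composition. We always assume the \emph{timeslice property}: $\Af(\psi)$ is an isomorphism if $\psi$ is Cauchy. A family of states $\omega_\Mb$ is a \emph{natural state} if
\begin{equation}\label{eq:nat}
\omega_\Mb=\Af(\psi)^*\omega_\Nb\qquad\text{for every embedding }\psi:\Mb\to\Nb .
\end{equation}

A \emph{region} is a nonempty connected open causally convex subset of $\Mb$. Its algebra is the image in $\Af(\Mb)$ of the algebra of the region regarded as a spacetime. By the timeslice property, this algebra is unchanged on passing to a subregion that contains a Cauchy surface of the region.

A \emph{ball} $B$ in a smooth spacelike Cauchy surface $\Sigma$ is the image of the open unit ball under a smooth embedding $\RR^d\to\Sigma$. We write $\Af_\Mb(B)$ for the algebra of its Cauchy development $D_\Mb(B)$. Balls are \emph{separated} if they lie in a common Cauchy surface and have disjoint closures. \emph{Einstein causality} requires the algebras of separated balls to commute, and \emph{extended locality} requires them to intersect in $\CC\II$. Neither is assumed unless stated. The $*$-algebra generated by all the $\Af_\Mb(B)$ is denoted $\Aloc(\Mb)$, and the theory is \emph{additive} if $\Aloc(\Mb)$ always generates $\Af(\Mb)$.

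In Minkowski space $\Mb_0$ we write $\Af_0(C)$ for the algebra of a round ball $C$ in the plane $t=0$, and $\alpha_a$ for the automorphism of translation by $a$. Every element of $\Aloc(\Mb_0)$ belongs to some $\Af_0(C)$. If $\omega$ is natural, then $\omega_0:=\omega_{\Mb_0}$ is Poincar\'e invariant. We denote the GNS triple of its restriction to $\Aloc(\Mb_0)$ by $(\HH,\pi,\Omega)$, the unitary implementing $\alpha_a$ by $V(a)$, and the projection onto the vectors invariant under spatial translations by $P$. No continuity of $V$ is presupposed.

Two standard facts will be used.
\begin{itemize}
\item[(E)] For any group of unitaries, the projection of a vector onto the invariant subspace lies in the closed convex hull of its orbit \cite[\S4.3]{BR}. As $V(y)P=P$ for spatial $y$, it follows that $P\xi$ is a limit of convex combinations of vectors $V(x)\xi$ with $x$ spatial and $|x|$ larger than any prescribed bound.
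\item[(F)] If the Fourier transform of a finite measure supported in the closed forward cone vanishes on a nonempty open set, then it vanishes identically \cite[Thm~2-17]{SW}.
\end{itemize}

Now let $h$ be a compactly supported metric perturbation such that $\Mb_0[h]$ is globally hyperbolic. Common neighbourhoods of Cauchy surfaces to the past and future of $h$ induce isomorphisms $\iota^-,\iota^+:\Af(\Mb_0)\to\Af(\Mb_0[h])$. The automorphism
\[
\gamma_h=(\iota^+)^{-1}\circ\iota^-
\]
is the inverse of the relative Cauchy evolution \cite{BFV}. For a natural state, $\omega_{\Mb_0[h]}\circ\iota^\pm=\omega_0$, and hence $\omega_0\circ\gamma_h=\omega_0$.

\subsection{Deformation to flat regions}\label{sec:flat}

The following form of the deformation argument \cite{FNW,Verch} is essentially contained in Ref.~\cite{Split}. We include the short proof.

\begin{lemma}\label{lem:deform}
Let $\Sigma$ be a smooth spacelike Cauchy surface of $\Mb$, let $k$ be a complete Riemannian metric on $\Sigma$, and let $\Ub=(\RR\times\Sigma,dt^2-k)$. Given finitely many pairs of balls with $\overline{B}\subset B'$, there is an isomorphism $\nu:\Af(\Mb)\to\Af(\Ub)$, induced by a chain of Cauchy embeddings, such that
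\[
\nu(\Af_\Mb(B))\subset\Af_\Ub(B'),\qquad \nu^{-1}(\Af_\Ub(B))\subset\Af_\Mb(B')
\]
for each pair. Here $\Sigma$ is identified with a constant-time surface of $\Ub$. Any natural state obeys $\omega_\Ub\circ\nu=\omega_\Mb$.
\end{lemma}

\begin{proof}
By Ref.~\cite{BS}, $\Mb$ is $\RR\times\Sigma$ with metric $\beta(dt^2-q_t)$, where the level sets of $t$ are Cauchy and $\Sigma$ lies at $t=0$. For $0<T<1$, let $\theta_1(t)$ rise smoothly from $0$ to $1$ on $[T/5,2T/5]$, and let $\theta_2(t)$ do so on $[3T/5,4T/5]$. Define $\Ib$ by the metric
\[
\beta^{1-\theta_1}\bigl(dt^2-(1-\theta_2)q_t-\theta_1k\bigr).
\]
Its causal curves are causal in $\Mb$ for $t\le3T/5$ and in $\Ub$ for $t\ge2T/5$, so the level sets of $t$ are Cauchy in $\Ib$. The spacetime $\Ib$ agrees with $\Mb$ for $t<T/5$ and with $\Ub$ for $t>4T/5$. This defines $\nu$, and \eqref{eq:nat} gives the last assertion.

On $[-1,2]\times\overline{B'}$, the speed of causal curves of $\Ib$, measured by $k$, is bounded independently of $T$. So for small $T$ we have
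\[
[-T,2T]\times B\subset D_\Ib(\{0\}\times B')\cap D_\Ib(\{T\}\times B').
\]
Now $\Af_\Mb(B)$ is the algebra of $D_\Mb(B)\cap\{|t|<T/5\}$, which is also a region of $\Ib$ and lies in $D_\Ib(\{T\}\times B')$. The algebra of the latter is that of its part with $|t-T|<T/5$, which is the corresponding part of $D_\Ub(\{T\}\times B')$. This gives the first inclusion. Exchanging the roles of $t=0$ and $t=T$ gives the second.
\end{proof}

Given separated balls $B_1,\dots,B_J$ in $\Sigma$, there is an oriented chart $e:\RR^d\to\Sigma$ with $\overline{B_j}\subset e(C_j)$ for separated round balls $C_j$. Indeed, diffeomorphisms of the connected manifold $\Sigma$ can move the centres of the $B_j$ into one chart, and can shrink each $\overline{B_j}$ into any neighbourhood of its centre.

For any $R$ we may choose $k$ to be Euclidean on $e(\{|x|\le R\})$. The double cone $O_R=\{|t|+|x|<R\}$ then embeds in both $\Ub$ and $\Mb_0$. We regard its algebra as a common subalgebra of $\Af(\Ub)$ and $\Af(\Mb_0)$, on which $\omega_\Ub$ and $\omega_0$ agree. Taking $R$ large, we obtain:
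\begin{itemize}
\item[(D)] There is an injective unital $*$-homomorphism from a subalgebra containing all the $\Af_\Mb(B_j)$ into $\Aloc(\Mb_0)$, which maps $\Af_\Mb(B_j)$ into $\Af_0(C_j)$ and pulls $\omega_0$ back to $\omega_\Mb$.
\end{itemize}

\section{A no-go theorem without dynamical locality}\label{sec:nogo}

\subsection{Moving observables by relative Cauchy evolution}

The metric used below is of the type introduced by Alcubierre \cite{Alc}. Deformations of Minkowski space were also used in Ref.~\cite{Split}, to relate split inclusions with different separations. What matters here is that the geometry stays exactly flat around each observable, so that the action on it can be computed in any theory.

\begin{lemma}\label{lem:move}
Let $C_1,\dots,C_J$ be separated round balls, and let $a_j\in\RR^d$ be such that the balls $C_j+a_j$ are also separated. For any $T>0$ there is a perturbation $h$, compactly supported in $(0,T)\times\RR^d$, such that
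\[
\gamma_h(A)=\alpha_{a_j}(A)\qquad(A\in\Af_0(C_j),\ 1\le j\le J).
\]
\end{lemma}

\begin{proof}
Let $C_j$ have centre $c_j$ and radius $r_j$. The two configurations can be joined by a smooth path of separated configurations: spread the centres apart by a large dilation, use the connectedness of the space of $J$ distinct points in $\RR^d$ for $d\ge2$, and contract again. Decrease $T$ so that the balls remain separated along the path when their radii are increased by $4T$. Parametrise the centres as $c_j+b_j(t)$, with $b_j=0$ for $t\le T/3$ and $b_j=a_j$ for $t\ge2T/3$.

Put $R_j=r_j+2T$. Let $\chi_j$ be smooth, with $\chi_j(y)=1$ for $|y|\le R_j$ and $\chi_j(y)=0$ for $|y|\ge R_j+T$. Define $\Mb_0[h]$ by the metric
\begin{equation}
dt^2-|dx-v\,dt|^2,\qquad v(t,x)=\sum_j\dot b_j(t)\,\chi_j\bigl(x-c_j-b_j(t)\bigr).
\end{equation}
Causal curves obey $|\dot x-v|\le1$ and $v$ is bounded, so the level sets of $t$ are Cauchy.

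On the double cone $D_j=\{|t|+|x-c_j|<R_j\}$, define $\psi_j(t,x)=(t,x+b_j(t))$. This is an isometry into $\Mb_0[h]$, because $v=\dot b_j$ on its image. To see that the image is causally convex, write it as $\{\rho+|t|<R_j\}$, where $\rho=\min\{|x-c_j-b_j(t)|,R_j\}$. Along a causal curve, $\rho$ is Lipschitz in $t$ with constant $1$. Thus $\rho+t$ and $\rho-t$ are monotone, and they are less than $R_j$ along the curve if they are so at its endpoints.

Let $i_j:D_j\to\Mb_0$ be the inclusion. For $t<T/3$ the map $\psi_j$ is the identity in coordinates, and this part of $D_j$ contains a Cauchy surface of $D_j$. Hence $\Af(\psi_j)=\iota^-\circ\Af(i_j)$.

Next, the double cone $E_j=\{|t-T|+|x-c_j|<r_j+T\}$ obeys $D_{\Mb_0}(C_j)\subset E_j\subset D_j$. For $t>2T/3$ the map $\psi_j$ is translation by $a_j$, and this part of $E_j$ contains a Cauchy surface of $E_j$. Hence $\Af(\psi_j)=\iota^+\circ\alpha_{a_j}\circ\Af(i_j)$ on the algebra of $E_j$. Comparing the two expressions gives $\iota^-=\iota^+\circ\alpha_{a_j}$ on $\Af_0(C_j)$.
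\end{proof}

Consequently, any natural state obeys
\begin{equation}\label{eq:rigid}
\omega_0\bigl(\alpha_{a_1}(A_1)\cdots\alpha_{a_J}(A_J)\bigr)=\omega_0(A_1\cdots A_J)\qquad(A_j\in\Af_0(C_j))
\end{equation}
whenever the initial and final balls are separated.

\subsection{The no-go result}

\begin{theorem}\label{thm:nogo}
Let $\omega$ be a natural state of a theory $\Af$, and suppose that at least one of the following holds:
\begin{itemize}
\item[(i)] the time translations on $\HH$ are strongly continuous, with a generator that is bounded below;
\item[(ii)] for one spacetime $\Mb$ and one ball $B$, the GNS vector of $\omega_\Mb$ is cyclic for $\Af_\Mb(B)$.
\end{itemize}
Then $V(a)=\II$ for all $a\in\RR^n$. Moreover:
\begin{itemize}
\item[(A)] If the only translation-invariant vectors are the multiples of $\Omega$, then $\omega_\Nb$ is multiplicative on $\Aloc(\Nb)$ for every spacetime $\Nb$.
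\item[(B)] If $\pi$ is faithful, then the translations act trivially on $\Aloc(\Mb_0)$. If also either the hypothesis of (A) holds, or extended locality holds in one spacetime, then $\Aloc(\Nb)=\CC\II$ for every $\Nb$. In particular, an additive theory is then trivial.
\end{itemize}
In case (ii), $\pi$ is faithful whenever the GNS representation of $\omega_\Mb$ is.
\end{theorem}

Thus a theory whose natural state is a unique vacuum in Minkowski space has no local observable with nonzero dispersion, in any spacetime. This conclusion uses neither dynamical locality, extended locality, Einstein causality nor faithfulness. The proof has four steps.

\step{(a) Correlations do not depend on distance}
Let $A_1,A_2$ belong to the algebras of separated round balls. By \eqref{eq:rigid},
\[
\omega_0(A_1A_2)=\ip{\pi(A_1^*)\Omega}{V(x)\pi(A_2)\Omega}
\]
for all sufficiently large spatial $x$. Averaging over such $x$ by (E) gives
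\begin{equation}\label{eq:P}
\omega_0(A_1A_2)=\ip{\pi(A_1^*)\Omega}{P\pi(A_2)\Omega}.
\end{equation}

\step{(b) Positive energy}
Assume (i). The space $\RR^n$ has a basis of unit timelike vectors, and the translations along each of them are Lorentz conjugate to the time translations. So $V$ is strongly continuous. Its joint spectrum is Lorentz invariant with energy bounded below, and therefore lies in the closed forward cone.

Let $A\in\Af_0(C)$, with $C$ of radius $r$. Put $\xi=\pi(A)\Omega$ and $f(a)=\ip{\xi}{(\II-P)V(a)\xi}$. For $|t|<1$ and $|x|>2r+1$, the observable $\alpha_{(t,x)}A$ belongs to the algebra of a round ball separated from $C$, so $f(t,x)=0$ by \eqref{eq:P}. Fact (F) gives $\|(\II-P)\xi\|^2=f(0)=0$. Such vectors $\xi$ are dense, so all spatial translations act trivially on $\HH$.

\step{(c) Cyclicity}
Assume (ii), and choose a chart with $\overline B\subset e(C)$ for a round ball $C$. For each large $R$, Section~\ref{sec:flat} provides a spacetime $\Ub$ containing $O_R$, whose GNS vector $\Omega_\Ub$ is cyclic for the subalgebra $\Af_0(C)$.

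Let $A\in\Aloc(\Mb_0)$ and $Z=\alpha_xA-\alpha_yA$, with $x,y$ spatial and large. By \eqref{eq:rigid}, $\omega_0(A'Z)=0$ for all $A'\in\Af_0(C)$. Take $R$ so large that $Z$ belongs to the algebra of $O_R$. Then $\pi_\Ub(Z)\Omega_\Ub$ is orthogonal to a dense set, so $\omega_0(Z^*Z)=\omega_\Ub(Z^*Z)=0$. Hence $V(x-y)$ fixes $\pi(A)\Omega$. As $x-y$ is arbitrary, the spatial translations again act trivially.

For the last assertion of the theorem, suppose that $\pi(Z)=0$, and again take $R$ large. For $A'\in\Af_0(C)$ we have $\|\pi_\Ub(Z^*A')\Omega_\Ub\|^2=\omega_0(A'^*ZZ^*A')=0$. So the range of $\pi_\Ub(Z)$ is orthogonal to a dense set, and $\pi_\Ub(Z)=0$. Since $\pi_\Ub\circ\nu$ is the GNS representation of $\omega_\Mb$, its faithfulness implies $Z=0$.

\step{(d) Triviality}
The translations represented trivially form a Lorentz-invariant subgroup containing the spatial ones, so $V(a)=\II$ for all $a$.

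Under the hypothesis of (A), it follows that $\HH=\CC\Omega$, so $\omega_0$ is multiplicative on $\Aloc(\Mb_0)$. By (D), every $A$ in the algebra of a ball in $\Nb$ then obeys $\pi_\Nb(A)\Omega_\Nb=\omega_\Nb(A)\Omega_\Nb$. This relation passes to sums and products, which proves (A).

If $\pi$ is faithful, then $\alpha_aA=A$ for all $A\in\Aloc(\Mb_0)$. Under the hypothesis of (A) we get $\Aloc(\Mb_0)=\CC\II$ at once. Suppose instead that extended locality holds in some spacetime. Any $A\in\Af_0(C)$ also lies in $\Af_0(C+x)$, and we take $C+x$ separated from $C$. Deform the given spacetime to one containing a large $O_R$. The second inclusion in Lemma~\ref{lem:deform} places $\nu^{-1}(A)$ in the algebras of two separated balls, so $A\in\CC\II$. In either case, (D) shows that the algebra of every ball in every spacetime is trivial. This proves Theorem~\ref{thm:nogo}.\hfill$\square$

\medskip
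For $n\ge3$ the theorem of Fewster and Verch follows. Its hypotheses give $\Aloc(\Mb)=\CC\II$ by (ii) and (B), and then $\Af(\Mb)=\CC\II$ by cyclicity and faithfulness. Dynamical locality is needed only for their final step, which passes from one spacetime to the full algebras of all others.

That step cannot be taken without some assumption, such as additivity. Following the diagonal theories of Ref.~\cite{FV12}, assign the Weyl algebra to spacetimes with compact Cauchy surfaces and $\CC$ to all others. This is a nontrivial theory whose tracial natural state satisfies all the hypotheses above in $\Mb_0$, and whose local algebras are trivial.

\subsection{Natural states are unentangled}

We now drop every hypothesis on the state. The argument combines \eqref{eq:rigid} with the standard ergodic theory of asymptotically abelian systems \cite[\S4.3]{BR}.

\begin{theorem}\label{thm:sep}
Let $\Af$ be a theory of $C^*$-algebras that obeys Einstein causality in $\Mb_0$, and let $\omega$ be any natural state. For any spacetime $\Mb$ and separated balls $B_1,\dots,B_J$, there are a probability measure $\mu$ and states $\omega_{j,\lambda}$ on $\Af_\Mb(B_j)$ such that
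\[
\omega_\Mb(A_1\cdots A_J)=\int\prod_{j=1}^J\omega_{j,\lambda}(A_j)\,d\mu(\lambda)\qquad(A_j\in\Af_\Mb(B_j)).
\]
If $P$ has rank one, then $\omega_\Mb(A_1\cdots A_J)=\prod_j\omega_\Mb(A_j)$.
\end{theorem}

\begin{proof}
By (D) it suffices to treat round balls in $\Mb_0$. We suppress $\pi$, and claim that
\[
\omega_0(A_1\cdots A_J)=\ip{\Omega}{A_1\cdots A_l\,PA_{l+1}P\cdots PA_J\Omega}
\]
for $l=J,J-1,\dots,1$ and all separated configurations. For $l=J$ there is nothing to prove. Given the identity for $l$, replace $A_l$ by $\alpha_xA_l$ with $x$ large. The left-hand side is unchanged by \eqref{eq:rigid}, while $V(x)$ appears in front of $A_l$ on the right. Fact (E) then gives the identity for $l-1$.

For local $A,A'$ and $\xi,\eta\in P\HH$, Einstein causality gives $\ip{\xi}{AV(x)A'\eta}=\ip{\xi}{A'V(-x)A\eta}$ for large $x$. Applying (E) to $V(x)\oplus V(-x)$ yields $PAPA'P=PA'PAP$. The operators $PAP$ therefore generate a commutative $C^*$-algebra on $P\HH$. Each of its characters $\lambda$ defines a state $A\mapsto\lambda(PAP)$, and $\Omega$ defines a probability measure $\mu$ on the characters. The case $l=1$ of the claim is now the required formula. If $P$ has rank one, there is only one character.
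\end{proof}

In particular, a natural state satisfies all Bell inequalities for separated balls, however close together they are.

\subsection{Approximately natural states}

In a theory of $C^*$-algebras, the failure of an arbitrary family of states to be natural is measured by
\[
\delta(\omega)=\sup_{\psi:\Mb\to\Nb}\|\omega_\Mb-\Af(\psi)^*\omega_\Nb\|\in[0,2].
\]
The results so far exclude only $\delta(\omega)=0$.

Call a translation-invariant state $\omega_0$ of $\Af(\Mb_0)$ a \emph{vacuum} if $V$ is strongly continuous with spectrum in the closed forward cone, and $\omega_0(A\,\alpha_xA')\to\omega_0(A)\omega_0(A')$ for local $A,A'$ as $x$ tends to spatial infinity. It is \emph{nontrivial} if $\dim\HH>1$. Fix $\tau>0$, let $\Sb$ be the slab $|t|<\tau$, and let $\kappa:\Sb\to\Mb_0$ be the inclusion.

\begin{theorem}\label{thm:stable}
Let $\Af$ be a theory of $C^*$-algebras that obeys Einstein causality in $\Mb_0$ and has a nontrivial vacuum $\omega_0$. For each integer $L\ge2$ there are a compactly supported perturbation $\Nb$ of $\Mb_0$ and embeddings $\psi_0,\dots,\psi_{L-1}:\Sb\to\Nb$ such that every state $\omega'$ on $\Af(\Nb)$ obeys
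\begin{equation}\label{eq:far}
\max_l\|\Af(\psi_l)^*\omega'-\Af(\kappa)^*\omega_0\|\ge2-4/L .
\end{equation}
Hence $\delta(\omega)\ge1$ for every family of states with $\omega_{\Mb_0}=\omega_0$. The constant $1$ is optimal.
\end{theorem}

The idea is to use many correlated pairs of observables to recognise the vacuum, and then to change the pairing with Lemma~\ref{lem:move}. Put $\Theta=L(2\tau+1)$.

\step{(a) Correlated pairs}
By nontriviality there is a local $Z$ with $\omega_0(Z)=0$ and $\pi(Z)\Omega\ne0$. By (F), $\omega_0(Z^*\alpha_{(t,x)}Z)\ne0$ at some points with $|t|<1$ and $|x|$ arbitrarily large. Taking real and imaginary parts and rescaling, we find self-adjoint $A,A'$, in the algebras of round balls more than $2\Theta$ apart, with
\[
\omega_0(A)=\omega_0(A')=0,\qquad\omega_0(AA')=1 .
\]
Let $A_{pq},A'_{pq}$ be their translates by spatial vectors $x_{pq}$, where $1\le p\le K$ and $q\in\ZZ_L$. We require all $2KL$ balls to be more than $2\Theta$ apart, so that these observables commute. For $j\in\ZZ_L$, set
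\[
X_j=\frac1{KL}\sum_{p,q}A_{pq}A'_{p,q+j}.
\]
If the $x_{pq}$ are sent to infinity one after another, clustering makes the expectation of each monomial factorise over the sites $(p,q)$. In this limit, $X_j$ has the moments of an average of $K$ independent variables with mean $\delta_{j0}$ and modulus at most $c=\|A\|\|A'\|$. So the sites may be chosen such that
\begin{equation}\label{eq:var}
\omega_0\bigl((X_j-\delta_{j0}\II)^2\bigr)\le2c^2/K\qquad(j\in\ZZ_L).
\end{equation}

\step{(b) Mutually exclusive tests}
Let $f:\RR\to[0,1]$ be continuous, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[3/4,\infty)$. Define
\[
E_j=f(X_j)\prod_{j'\ne j}f(\II-X_{j'}).
\]
Since $f(s)f(1-s)=0$, these positive contractions have vanishing pairwise products, and so $\sum_jE_j\le\II$. Also $\II-E_0\le16\sum_j(X_j-\delta_{j0}\II)^2$. Taking $K\ge32L^2c^2$ in \eqref{eq:var} gives $\omega_0(E_0)\ge1-1/L$.

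\step{(c) The spacetime}
Let $s_l=l(2\tau+1)$, and let $\Sb_l$ be the slab $|t-s_l|<\tau$, for $0\le l<L$. Increase the radius of each of the $2KL$ balls by $\Theta$. The enlarged balls are separated, and when placed at any time in $[0,\Theta]$ their Cauchy developments contain those of the original balls.

Lemma~\ref{lem:move}, translated in time, therefore gives a perturbation $h_l$ supported between $\Sb_{l-1}$ and $\Sb_l$ such that $\gamma_{h_l}$ fixes every $A_{pq}$ and sends $A'_{pq}$ to $A'_{p,q+1}$. Thus $\gamma_{h_l}(X_j)=X_{j+1}$ and $\gamma_{h_l}(E_j)=E_{j+1}$.

Let $\Nb=\Mb_0[h_1+\dots+h_{L-1}]$, and let $\iota_l:\Af(\Mb_0)\to\Af(\Nb)$ be the isomorphism induced by the common slab $\Sb_l$. Between $\Sb_{l-1}$ and $\Sb_l$ the spacetime $\Nb$ agrees with $\Mb_0[h_l]$, so $\iota_{l-1}=\iota_l\circ\gamma_{h_l}$. Hence $\iota_l(E_0)=\iota_0(E_{-l})$, and $\sum_l\iota_l(E_0)\le\II$. Any state $\omega'$ therefore has $\omega'(\iota_lE_0)\le1/L$ for some $l$.

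Let $\psi_l:\Sb\to\Nb$ be time translation by $s_l$, so that $\Af(\psi_l)=\iota_l\circ\alpha_{(s_l,0)}\circ\Af(\kappa)$. The positive contraction $F=\Af(\kappa)^{-1}\alpha_{(-s_l,0)}E_0$ has expectation at least $1-1/L$ in $\Af(\kappa)^*\omega_0$, and at most $1/L$ in $\Af(\psi_l)^*\omega'$. Evaluating both states on $2F-\II$ proves \eqref{eq:far}. Now take $\omega'=\omega_\Nb$ and apply the triangle inequality through $\omega_\Sb$. This gives $2\delta(\omega)\ge2-4/L$ for every $L$.

\step{(d) Optimality}
Consider the Weyl algebras of the massive scalar field. If $\Mb$ embeds in $\Mb_0$, the embedding is unique up to a Poincar\'e transformation, so the vacuum induces a well-defined state $\omega_{\mathrm{vac},\Mb}$. With $\omega_{\mathrm{tr},\Mb}$ the tracial state, put
\[
\omega_\Mb=w_\Mb\,\omega_{\mathrm{vac},\Mb}+(1-w_\Mb)\,\omega_{\mathrm{tr},\Mb}.
\]
Here $w_\Mb=1$ if $\Mb\cong\Mb_0$, $w_\Mb=1/2$ for the other spacetimes that embed in $\Mb_0$, and $w_\Mb=0$ otherwise. No embedding connects the weights $0$ and $1$, because $\Mb_0$ is inextendible. The tracial state is natural, so $\|\omega_\Mb-\Wf(\psi)^*\omega_\Nb\|\le2|w_\Mb-w_\Nb|\le1$. This proves Theorem~\ref{thm:stable}.\hfill$\square$

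\medskip
Two equally likely states at norm distance $\delta$ can be distinguished in a single measurement with probability arbitrarily close to $1/2+\delta/4$. So for any prescription that reproduces the Minkowski vacuum, a violation of \eqref{eq:nat} can be detected in one shot with probability arbitrarily close to $3/4$.

\section{The scalar field}\label{sec:scalar}

Consider the equation $(\Box+m^2+\xi R)\phi=0$, with $m\ge0$ and $\xi\in\RR$. Let $\Sol(\Mb)$ be its space of real solutions with compactly supported Cauchy data, with symplectic form $\sigma$. As in Ref.~\cite{Art}, the Weyl algebra $\Wf(\Mb)$ has unitary generators obeying
\[
W(\phi_1)W(\phi_2)=e^{-i\sigma(\phi_1,\phi_2)/2}W(\phi_1+\phi_2).
\]
The infinitesimal Weyl algebra has hermitian generators $\Phi(\phi)$, linear in $\phi$, with $[\Phi(\phi_1),\Phi(\phi_2)]=i\sigma(\phi_1,\phi_2)\II$. The tracial state vanishes on $W(\phi)$ for all $\phi\ne0$.

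\subsection{Classification of natural states}

\begin{theorem}\label{thm:class}
The infinitesimal Weyl theory has no natural state. Unless $m=\xi=0$, the tracial state is the only natural state of the Weyl theory.

If $m=\xi=0$, the natural states of the Weyl theory are precisely the following. For each oriented diffeomorphism class of compact Cauchy surfaces $\Sigma$, choose a positive-definite function $f_\Sigma$ on $\RR$ with $f_\Sigma(0)=1$. Put $\omega_\Mb(W(\phi))=f_\Sigma(c)$ if $\Mb$ has compact Cauchy surface $\Sigma$ and $\phi$ is the constant $c$. Put $\omega_\Mb(W(\phi))=0$ for every other nonzero $\phi$.
\end{theorem}

Uniqueness of the trace is known for Weyl-type algebras that are acted on by a full symplectic group \cite{BMP,BM}. The use of almost anticommuting unitaries for such purposes is also familiar (see Ref.~\cite{BBN} and references therein). The task here is to show that metric perturbations supply enough symplectic maps.

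By Lemma~\ref{lem:deform} we may work on an ultrastatic spacetime $\Ub$. Identify solutions with their data $(u,p)=(\phi,\partial_t\phi)|_{t=0}$, so that $\sigma=\int(u_1p_2-u_2p_1)\,\dvol_k$. Consider globally hyperbolic metrics on $\RR\times\Sigma$ that agree with that of $\Ub$ outside a time interval and have Cauchy level sets. Let $G$ be the group generated by the evolutions of data across such intervals. It contains the time translations $T_t$, and $\omega_\Ub$ is $G$-invariant by \eqref{eq:nat}.

Call $\phi$ \emph{exceptional} if $\phi=0$, or if $m=\xi=0$ and $\phi$ is constant. Fix a non-exceptional $\phi$. Let $\Gamma$ be the closure of $G\phi$ in the weak topology defined by the functionals $\sigma(\cdot,\psi)$. It is $G$-invariant. We first show that
\begin{equation}\label{eq:line}
\Gamma\supset\{\phi_0+a\chi:a>0\}\quad\text{for some $\phi_0,\chi$ with}\quad\frac{d}{dt}\sigma(\chi,T_t\chi)\Big|_{t=0}\ne0 .
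\end{equation}

\step{(a) Nonminimal coupling}
Let $\xi\ne0$. After a time translation, $u\ne0$. As $d\ge2$, there is a compactly supported, symmetric, trace-free endomorphism field $Y$ on $\Sigma$ with $(\tr Y^2)u\ne0$. For $b\in C_0^\infty(0,1)$, use the metric $dt^2-k_\epsilon(t)$, where
\[
k_\epsilon(t)=k\bigl(e^{\sqrt\epsilon\,b(t/\epsilon)Y}\cdot,\cdot\bigr).
\]
This is a high-frequency perturbation of the kind considered in Ref.~\cite{Burnett}. It preserves the volume form. The scalar curvature of the spacetime is
\[
R_\epsilon=\varsigma\Bigl(\mathrm{Scal}(k_\epsilon)+\frac{b'(t/\epsilon)^2}{4\epsilon}\tr Y^2\Bigr),
\]
where the sign $\varsigma$ depends only on conventions. The field equation is $\ddot\phi=(\triangle_{k_\epsilon}-m^2-\xi R_\epsilon)\phi$.

For $0\le t\le\epsilon\le1$ the solution is supported in a fixed compact set. The energy $\mathcal E=\int(\dot\phi^2+|\nabla\phi|_{k_\epsilon}^2+\phi^2)\,\dvol_k$ obeys $\dot{\mathcal E}\le C\epsilon^{-1}\mathcal E$, so it is bounded uniformly in $\epsilon$. Hence $\|\phi(t)-u\|_{L^2}=O(\epsilon)$ on this interval. Integrate the field equation over $[0,\epsilon]$ against a test function on $\Sigma$. In the limit $\epsilon\to0$ only the $b'^2$ term survives, so the data at $t=\epsilon$ converge weakly to
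\[
(u,p)+a\chi,\qquad a=\int b'^2,\qquad\chi=\bigl(0,-\tfrac14\varsigma\xi(\tr Y^2)u\bigr).
\]
Every $a>0$ occurs. The derivative in \eqref{eq:line} is $-\|\tfrac14\xi(\tr Y^2)u\|^2\ne0$.

\step{(b) Minimal coupling}
Let $\xi=0$ and $a>0$. Use the metric $\lambda(t)^{2d}dt^2-\lambda(t)^2k$, where $\lambda=1$ outside $(0,a)$, $\lambda=\epsilon$ on $[\epsilon,a-\epsilon]$, and $\lambda$ is monotone on each half of $[0,a]$. The field equation is
\[
\ddot\phi=\lambda^{2d-2}\triangle_k\phi-\lambda^{2d}m^2\phi,
\]
and $\sigma$ has the same expression in terms of $(\phi,\dot\phi)$ at every time.

On $[0,a/2]$ the energy $\|\dot\phi\|^2+\lambda^{2d-2}\|\nabla\phi\|^2+\lambda^{2d}m^2\|\phi\|^2$ is non-increasing. The same holds for the solution $\triangle_k\phi$. So $\|\phi\|$ and $\|\triangle_k\phi\|$ are bounded uniformly in $\epsilon$, and $\|\ddot\phi\|\le C\lambda^2$. The data at $t=a/2$ therefore converge in $L^2$ to $(u+ap/2,p)$ as $\epsilon\to0$. Likewise, any data $(u',p')$ at $t=a$ evolve backwards to $(u'-ap'/2,p')$ in the limit. Evaluating $\sigma$ at $t=a/2$ shows that the data of $\phi$ at $t=a$ converge weakly to $(u,p)+a\chi$, with $\chi=(p,0)$.

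The derivative in \eqref{eq:line} is now $-\|\nabla p\|^2-m^2\|p\|^2$. Suppose that this vanishes for every time translate of $\phi$. If $m>0$ or $\Sigma$ is noncompact, then $\dot\phi\equiv0$, and the field equation gives $\phi=0$. Otherwise $\triangle_k\phi=\ddot\phi$ is spatially constant with zero integral, so $\phi=c+qt$. Here $q\ne0$, because $\phi$ is not exceptional.

It remains to move such a solution to one that is not of this form. Multiply the metric of $\Ub$ by $(1+sw)^{2/(n-2)}$, with $w$ smooth and supported in $0<t<1$. The perturbed solution obeys $\nabla^\mu((1+sw)\nabla_\mu\phi_s)=0$. Let $\psi$ be a nonzero solution on $\Ub$ whose data have zero mean, so that $\sigma(c'+q't,\psi)=0$ for all $c',q'$. Green's identity gives
\[
\sigma(\phi_s,\psi)|_{t=1}=-s\int w\,\nabla^\mu\phi_s\nabla_\mu\psi\,\dvol_\Ub .
\]
As $s\to0$ the integral tends to $q\int w\,\partial_t\psi\,\dvol_\Ub$, which is nonzero for suitable $w$. So $G\phi$ contains a solution not of the form $c'+q't$, and the preceding argument applies to it. This proves \eqref{eq:line} in all cases.

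\step{(c) Prescribing the commutators}
By \eqref{eq:line}, for any $L$ there are times $t_1,\dots,t_L$ with $\sigma(T_{t_i}\chi,T_{t_j}\chi)\ne0$ for $i\ne j$. For $s>0$, put
\[
\phi_j(s)=T_{t_j}(\phi_0+s^{2^j}\chi)\in\Gamma .
\]
For $i<j$, the function $\sigma(\phi_i(s),\phi_j(s))$ is a real polynomial of degree exactly $2^i+2^j$. These degrees are all different, so every nontrivial integer combination $Q$ of the polynomials is nonconstant, and $S^{-1}\int_0^Se^{iQ(s)}ds\to0$ as $S\to\infty$. By Weyl's criterion, the polynomials are jointly equidistributed modulo $2\pi$.

For fixed $s$, the $\phi_j(s)$ can be replaced one at a time by elements of $G\phi$, with arbitrarily small changes in their pairings. We conclude that $\sigma$ is unbounded on $G\phi\times G\phi$. We also conclude that there are $\phi_1,\dots,\phi_L\in G\phi$ with $e^{i\sigma(\phi_i,\phi_j)}$ as close to $-1$ as we wish, for all $i\ne j$.

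\step{(d) Conclusion}
In the infinitesimal Weyl theory, a natural state gives the same value $v$ to $\Phi(\phi')^2$ for all $\phi'\in G\phi$. The Cauchy--Schwarz inequality then bounds $|\sigma|$ by $2v$ on $G\phi\times G\phi$, which is a contradiction.

In the Weyl theory, put $z=\omega_\Ub(W(\phi))$ and $X=\sum_jW(\phi_j)$, so that $\omega_\Ub(X)=Lz$. Then
\[
2L^2|z|^2\le\omega_\Ub(X^*X+XX^*)\le2L+\sum_{i\ne j}\bigl|1+e^{i\sigma(\phi_i,\phi_j)}\bigr| .
\]
By (c), $|z|^2\le1/L$ for every $L$, so $z=0$.

Thus a natural state vanishes on $W(\phi)$ for all non-exceptional $\phi$. If $m=\xi=0$, Cauchy embeddings preserve constant solutions. The values of the state on these therefore form a positive-definite function that depends only on the oriented diffeomorphism class of $\Sigma$.

Conversely, consider any of the functionals in the statement. The sum $\sum\bar z_iz_j\,\omega_\Mb(W(\phi_i)^*W(\phi_j))$ splits over the cosets of the space of constant solutions. On a coset $\phi_i=\phi+c_i$ we have $\sigma(\phi_i,\phi_j)=(c_j-c_i)\sigma(\phi,1)$, so the Weyl phases can be absorbed into the $z_i$. Positivity then follows from that of $f_\Sigma$.

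For naturality, recall that an embedding of a spacetime with compact Cauchy surface is Cauchy and preserves the class of that surface \cite[App.~A]{FV12}. If instead the Cauchy surface is noncompact, a nonzero solution vanishes somewhere, so its extension to the larger spacetime is nonconstant. This proves Theorem~\ref{thm:class}.\hfill$\square$

\subsection{Fluctuations and the Hadamard condition}

Let $\omega$ be a quasifree state on any spacetime $\Mb$, with a distributional two-point function $\Lambda$. Fix a smooth timelike vector field $X$. As $\Lambda$ may be very singular, we define Wick squares by smoothing.

In a coordinate chart, let $\varphi_\epsilon(x)$ be the convolution of the field derivative $X^k\Phi$ with a real, compactly supported mollifier of width $\epsilon$. Let $\Lambda_\epsilon(x,y)=\omega(\varphi_\epsilon(x)\varphi_\epsilon(y))$. For a nonnegative test function $f$ supported in the chart, normal ordering relative to $\omega$ gives
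\[
Q_\epsilon=\int f(x)\bigl(\varphi_\epsilon(x)^2-\Lambda_\epsilon(x,x)\II\bigr)\dvol(x).
\]
By Wick's theorem, its variance is
\[
v_\epsilon(\omega)=2\iint f(x)f(y)\,\Lambda_\epsilon(x,y)^2\,\dvol(x)\,\dvol(y).
\]
We say that ${:}(X^k\Phi)^2{:}(f)$ has \emph{finite fluctuations} if $\liminf_{\epsilon\to0}v_\epsilon(\omega)<\infty$. By uniform boundedness, this holds whenever the $Q_\epsilon$ applied to the GNS vector converge, even weakly.

\begin{theorem}\label{thm:had}
A quasifree state $\omega$ with distributional two-point function is Hadamard if and only if ${:}(X^k\Phi)^2{:}(f)$ has finite fluctuations for all $k\ge0$ and all such $f$.
\end{theorem}

\begin{proof}
For a Hadamard state $v_\epsilon$ converges, as is well known \cite{BFK}. Indeed, the mollified kernels converge in H\"ormander's sense, with wavefront sets in a closed cone containing no pair of opposite covectors, and multiplication is sequentially continuous there \cite[\S8.2]{Hor}.

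For the converse, choose a quasifree Hadamard state $\omega_H$ \cite{FNW}, with two-point function $\Lambda^H$. The difference $\Delta=\Lambda-\Lambda^H$ is real, because both kernels are hermitian and they have the same antisymmetric part. The smooth kernels $\Lambda_\epsilon$ and $\Lambda^H_\epsilon$ are of positive type. By Schur's theorem so is their pointwise product, whence $\iint(f\otimes f)\Lambda_\epsilon\Lambda_\epsilon^H\ge0$. (Positive type is used in a similar way in the proof of quantum energy inequalities \cite{QEI}.) Expanding the square of the real kernel $\Delta_\epsilon=\Lambda_\epsilon-\Lambda^H_\epsilon$ gives
\begin{equation}
\iint(f\otimes f)\,|\Delta_\epsilon|^2\le\tfrac12\bigl(v_\epsilon(\omega)+v_\epsilon(\omega_H)\bigr).
\end{equation}
The right-hand side is bounded along a sequence $\epsilon\to0$, and $\Delta_\epsilon\to(X^k\otimes X^k)\Delta$ as distributions. Hence $(X^k\otimes X^k)\Delta$ is locally square-integrable on $\{f>0\}\times\{f>0\}$, for every $k$.

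The operator $X\otimes X$ is elliptic on the open cone of covector pairs $(\ell,\ell')$ with $\ell(X)\ne0$ and $\ell'(X)\ne0$. By microlocal elliptic regularity, $\Delta$ has every Sobolev regularity on this cone. In particular, $(x,-\ell;x,\ell)\notin\WF(\Delta)$ for every point $x$ and nonzero null covector $\ell$.

We now use two results of Ref.~\cite{SVW} on the vector-valued distribution $\Phi(\cdot)\Omega_\omega$. First, $(x,\ell)$ lies in its wavefront set if and only if $(x,-\ell;x,\ell)\in\WF(\Lambda)$. Second, $\omega$ is Hadamard if and only if this wavefront set consists of negative-frequency covectors. The field equation confines the wavefront set to null covectors, so the first result shows that it is the same for $\omega$ as for $\omega_H$. The second result then shows that $\omega$ is Hadamard.
\end{proof}

\section{Summary}

The obstruction to a preferred state comes from the timeslice property. Geometry can carry separated observables to any separated positions, so a state that ignores the ambient geometry cannot register their distance. Under the hypotheses stated above, such a state has no entanglement, and has positive energy only if the translations act trivially. A family of states that includes a nontrivial vacuum misses naturality by a fixed amount. For the scalar field, the tracial state is the only natural state, apart from a zero-mode freedom when $m=\xi=0$. The Hadamard class, by contrast, is singled out among quasifree states on every spacetime by the finiteness of fluctuations.

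Several questions remain. We have assumed $n\ge3$, which enters both the rearrangement of balls and the deformations of Section~\ref{sec:scalar}. We have imposed no energy condition on the metrics used, and it would be interesting to know what survives if naturality is required only for solutions of Einstein's equations with reasonable matter. Finally, Theorem~\ref{thm:had} does not cover states that are not quasifree, nor the corresponding conjecture for Dirac fields stated in Ref.~\cite{Art}.

\begin{thebibliography}{99}\small
\bibitem{HW} S.~Hollands and R.~M.~Wald, Commun. Math. Phys. \textbf{223} (2001) 289.
\bibitem{BFV} R.~Brunetti, K.~Fredenhagen and R.~Verch, Commun. Math. Phys. \textbf{237} (2003) 31.
\bibitem{FV12} C.~J.~Fewster and R.~Verch, Ann. Henri Poincar\'e \textbf{13} (2012) 1613, arXiv:1106.4785.
\bibitem{Art} C.~J.~Fewster, \emph{The art of the state}, Int. J. Mod. Phys. D \textbf{27} (2018) 1843007, arXiv:1803.06836.
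\bibitem{DMS} C.~Dappiaggi, S.~Murro and A.~Schenkel, J. Geom. Phys. \textbf{116} (2017) 119.
\bibitem{FV12b} C.~J.~Fewster and R.~Verch, Ann. Henri Poincar\'e \textbf{13} (2012) 1675.
\bibitem{FL} C.~J.~Fewster and B.~Lang, \emph{Dynamical locality of the free Maxwell field}, arXiv:1403.7083.
\bibitem{FV13} C.~J.~Fewster and R.~Verch, Class. Quantum Grav. \textbf{30} (2013) 235027, arXiv:1307.5242.
\bibitem{March} E.~March, \emph{Two routes to the Hadamard condition}, arXiv:2610.27359.
\bibitem{BR} O.~Bratteli and D.~W.~Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 1}, 2nd edn (Springer, 1987).
\bibitem{SW} R.~F.~Streater and A.~S.~Wightman, \emph{PCT, Spin and Statistics, and All That} (Benjamin, 1964).
\bibitem{FNW} S.~A.~Fulling, F.~J.~Narcowich and R.~M.~Wald, Ann. Phys. \textbf{136} (1981) 243.
\bibitem{Verch} R.~Verch, Commun. Math. Phys. \textbf{223} (2001) 261.
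\bibitem{Split} C.~J.~Fewster, Lett. Math. Phys. \textbf{105} (2015) 1633, arXiv:1501.02682.
\bibitem{BS} A.~N.~Bernal and M.~S\'anchez, Lett. Math. Phys. \textbf{77} (2006) 183.
\bibitem{Alc} M.~Alcubierre, Class. Quantum Grav. \textbf{11} (1994) L73.
\bibitem{BMP} F.~Bambozzi, S.~Murro and N.~Pinamonti, \emph{Invariant states on noncommutative tori}, arXiv:1802.02487.
\bibitem{BM} F.~Bambozzi and S.~Murro, \emph{On the uniqueness of invariant states}, arXiv:1906.09766.
\bibitem{BBN} B.~Baumgartner, F.~Benatti and H.~Narnhofer, \emph{Translation invariant states on twisted algebras on a lattice}, arXiv:0901.1743.
\bibitem{Burnett} G.~A.~Burnett, J. Math. Phys. \textbf{30} (1989) 90.
\bibitem{BFK} R.~Brunetti, K.~Fredenhagen and M.~K\"ohler, Commun. Math. Phys. \textbf{180} (1996) 633.
\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd edn (Springer, 1990).
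\bibitem{QEI} C.~J.~Fewster, Class. Quantum Grav. \textbf{17} (2000) 1897.
\bibitem{SVW} A.~Strohmaier, R.~Verch and M.~Wollenberg, J. Math. Phys. \textbf{43} (2002) 5514.
\end{thebibliography}

\end{document}
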